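\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coeff}{coeff}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
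\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\fA}{\mathbf{A}}

\title{Weakly special test configurations of polarized log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective lc pair and $L$ any ample $\bQ$-divisor. With no positivity assumption on $-K_X-\Delta$, we prove that weakly special test configurations of $(X,\Delta;L)$ correspond to lc places of complements with a controlled negative part. The correspondence extends to reducible central fibers and to valuations of higher rank, where it gives a finite generation theorem for every polarized klt pair.
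\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\bC$. A \emph{polarized lc pair} $(X,\Delta;L)$ consists of a normal projective variety $X$ of dimension $d\geq 1$, an effective $\bQ$-divisor $\Delta$ with $(X,\Delta)$ log canonical, and an ample $\bQ$-divisor $L$. The set of effective $\bQ$-divisors $B\sim_\bQ L$ is denoted by $|L|_\bQ$. A valuation is \emph{$\bZ$-divisorial} if it has the form $c\cdot\ord_E$, with $E$ a prime divisor over $X$ and $c\in\bZ_{\geq0}$. Test configurations $(\mX,\Delta_\mX;\mL)\to\bA^1$ are normal and ample, and $\Delta_\mX$ is the closure of $\Delta\times\bC^*$.

\begin{definition}\label{def: ws}
Let $\Theta$ be an effective $\bQ$-divisor on a normal variety $Z$. Then $(Z,\Theta)$ is \emph{of lc type} if $(Z,\Omega)$ is lc for some $\bQ$-divisor $\Omega\geq\Theta$. A test configuration of $(X,\Delta;L)$ is \emph{weakly special} if $(\mX,\Delta_\mX+\mX_0)$ is of lc type.
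\end{definition}

When $K_\mX+\Delta_\mX$ is $\bQ$-Cartier, this just means that $(\mX,\Delta_\mX+\mX_0)$ is lc. The $\bQ$-Cartier property is automatic if $L=-K_X-\Delta$ and $\mX_0$ is irreducible. For other polarizations it can fail even for the degeneration given by an lc place of a complement (Example \ref{ex: quadric}).

Suppose that $L=-K_X-\Delta$. Chen and Zhou \cite{CZ22} proved that the weakly special test configurations with irreducible central fiber are those given by lc places of complements; the klt case is due to Blum, Liu and Xu \cite[Appendix A]{BLX22}. For other polarizations this description is false, already on $\bP^1\times\bP^1$ (Example \ref{ex: quadric}), and a general pair has no complement at all. We therefore allow complements to have a negative part.

\begin{definition}\label{def: L-complement}
A \emph{sub-complement} of $(X,\Delta)$ is a $\bQ$-divisor $\Gamma\sim_\bQ-K_X-\Delta$ such that $(X,\Delta+\Gamma)$ is sub-lc. It is a \emph{complement} if $\Gamma\geq0$. A quasi-monomial valuation $v$ is an \emph{lc place of $L$-complements} of $(X,\Delta)$ if there is a constant $k\geq0$ such that, for every $B\in|L|_\bQ$, some sub-complement $\Gamma$ satisfies
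$$\Gamma\geq-kB\quad\text{and}\quad A_{X,\Delta+\Gamma}(v)=0.$$
\end{definition}

With $k=0$ this is the usual notion of an lc place of complements. Our main theorem removes both the Fano hypothesis and the restriction on the polarization from the correspondence.

\begin{theorem}\label{thm: main1}
Let $(X,\Delta;L)$ be a polarized lc pair. Then $\mX\mapsto v:=\ord_{\mX_0}|_{K(X)}$ is a bijection between
\begin{enumerate}
\item weakly special test configurations of $(X,\Delta;L)$ with irreducible central fiber, up to isomorphism and adding multiples of $\mX_0$ to $\mL$, and
\item $\bZ$-divisorial valuations which are lc places of $L$-complements of $(X,\Delta)$.
\end{enumerate}
Moreover, $v$ is an lc place of a complement if and only if there is an lc pair $(\mX,\Omega)$ with $\Omega\geq\Delta_\mX+\mX_0$ and $K_\mX+\Omega\sim_\bQ0$. This always holds when $-K_X-\Delta\sim_\bQ\lambda L$ with $\lambda\geq0$.
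\end{theorem}

\begin{remark}
The case $\lambda=1$ is the theorem of \cite{CZ22}, which we do not use. That theorem and its klt predecessor have been extended to reducible central fibers and boundary polarized Calabi--Yau pairs in \cite[Section 4]{ABB23}, to Calabi--Yau degenerations over higher dimensional bases in \cite{BL26}, and to Fano fibration germs in \cite{HMQWZ26}. All these works assume a Fano or Calabi--Yau structure. Theorem \ref{thm: general} treats reducible central fibers and degenerations over $\bA^r$ for every polarized lc pair. In contrast with the klt Fano case in \cite{BLX22}, we assert no bound on the index of $\Gamma$.
\end{remark}

The main difficulty is finite generation, since the minimal model program cannot be run for arbitrary divisors on $X$. We prove it under a weaker hypothesis. The term dreamy is due to Fujita \cite{Fuj19}; dreamy valuations for general $L$ are studied in \cite{DL23}.

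\begin{definition}
A $\bZ$-divisorial valuation $v$ is \emph{$L$-dreamy} if
$$\bigoplus_{m\in\bN}\bigoplus_{j\in\bN}\{s\in H^0(X,m\ell L)\mid v(s)\geq j\}$$
is finitely generated for some $\ell>0$ with $\ell L$ Cartier. Let $a_L(v)$ be the infimum of the rational numbers $a\geq0$ for which the condition of Definition \ref{def: L-complement} holds with $A_{X,\Delta+\Gamma}(v)\leq a$ in place of $A_{X,\Delta+\Gamma}(v)=0$.
\end{definition}

\begin{theorem}\label{thm: main2}
Let $(X,\Delta;L)$ be a polarized lc pair and $v$ a $\bZ$-divisorial valuation with $a_L(v)<1$. Then $v$ is $L$-dreamy, the infimum defining $a_L(v)$ is attained, and the test configuration induced by $v$ satisfies
$$1-a_L(v)=\max\{c\in\bQ\mid(\mX,\Delta_\mX+c\mX_0)\text{ is of lc type}\}.$$
\end{theorem}

The bound $1$ is optimal, and it is essential that $k$ does not depend on $B$ (Example \ref{ex: elliptic}).

Our last result concerns valuations of any rational rank. Write $R$ for the section ring of a Cartier multiple of $L$. For (weakly) special $\bR$-test configurations, which here have integral central fiber, see Definition \ref{def: Rtc}.

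\begin{theorem}\label{thm: main3}
Let $(X,\Delta;L)$ be a polarized lc pair and $v$ a non-trivial quasi-monomial valuation.
\begin{enumerate}
\item The valuation $v$ induces a weakly special $\bR$-test configuration if and only if it is an lc place of $L$-complements and $\gr_vR$ is finitely generated.
\item Suppose that $(X,\Delta)$ is klt. Then $v$ induces a special $\bR$-test configuration if and only if for every $G\in|L|_\bQ$ there is a rational $\epsilon>0$ such that $(X,\Delta+\epsilon G)$ is lc and has $v$ as an lc place of $L$-complements. In particular, this condition implies that $\gr_vR$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{remark}
For $L=-K_X-\Delta$, part (2) is a form of the higher rank finite generation theorem of Liu, Xu and Zhuang \cite[Theorem 4.2]{LXZ22}. The later versions in \cite{XZ25,Che25} require a model of Fano type over an affine base. Finite generation cannot be omitted from (1), by \cite[Theorem 6.1]{LXZ22}.
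\end{remark}

We prove Theorem \ref{thm: main2} by an iteration. The sub-complements attached to finitely many sections give an lc pair over $\bA^1$. Its log canonical ring is finitely generated by \cite{HX13}, and it captures a part of the Rees algebra which is larger by a definite amount. After finitely many steps the whole algebra is captured.

Several other ideas come from earlier work. Definition \ref{def: L-complement} is modelled on the condition $\Gamma\geq\alpha B$ with $\alpha>0$, which bounds the $\alpha$-invariant of the central fiber in \cite[Section 4]{LXZ22}. The convexity argument of Section \ref{sec: complements} is a polyhedral relative of the one in \cite[Theorem 4.3]{XZ20}. In Section \ref{sec: higher}, the use of Diophantine approximation together with ACC comes from \cite{LX18,LXZ22}, and the strategy of proving that a degeneration over $\bA^r$ has integral central fiber comes from \cite{Xu21,XZ25,Che25}.

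\section{Preliminaries}

We follow \cite{KM98} for singularities of pairs and \cite{JM12} for valuations, and we write $A=A_{X,\Delta}$. Our statements are unaffected by rescaling $L$, because a graded domain is finitely generated as soon as one of its Veronese subrings is. So we assume that $L$ is very ample, and put $R_m=H^0(X,mL)$ and $R=\bigoplus_mR_m$. A \emph{general member} of a semiample $\bQ$-linear system is $\frac1N$ times a general member of a free $N$-th multiple, with $N\geq2$.

\subsection{Degenerations and Rees algebras}

Let $t_1,\dots,t_r$ be coordinates on $\bA^r$, let $\bT\subset\bA^r$ be the torus, and put $\tau=t_1\cdots t_r$. On any normal variety dominating $\bA^r$ we write $H=\dv(\tau)$. A prime divisor is \emph{vertical} if it is a component of $H$, and \emph{horizontal} otherwise.

Let $\mV$ be the set of valuations $c\cdot\ord_P$, where $c\in\bQ_{>0}$ and $P$ is a prime divisor over $X\times\bA^r$. For $\nu\in\mV$, let $\fA(\nu)$ be the log discrepancy with respect to $(X\times\bA^r,\Delta\times\bA^r+H)$. A valuation $w$ on $X$ and a vector $\xi\in\bR^r_{\geq0}$ define a valuation
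$$w^\xi\Big(\sum_uf_ut^{-u}\Big)=\min_u\big(w(f_u)-\langle u,\xi\rangle\big).$$
If $w$ is $\bZ$-divisorial and $\xi\neq0$ is rational, then $w^\xi$ is monomial on the product of a log resolution with $\bA^r$. Hence $w^\xi\in\mV$ and $\fA(w^\xi)=A(w)$.

\begin{definition}
A \emph{datum} of rank $r$ is a finite family $\Sigma=(v_j,c_j,i_j)_{j\in J}$, where $v_j$ is $\bZ$-divisorial, $c_j\in\bZ$, the map $j\mapsto i_j$ is onto $\{1,\dots,r\}$, and the pairs $(v_j,i_j)$ are distinct. It is \emph{simple} if $J=\{1,\dots,r\}$, $i_j=j$ and $c_j=0$.
\end{definition}

For Theorems \ref{thm: main1} and \ref{thm: main2} only simple data of rank one, that is, single valuations, are needed. Put $\nu_j=v_j^{e_{i_j}}$, where $e_1,\dots,e_r$ is the standard basis. For $B\in|L|_\bQ$ define $\chi(B)\in\bQ^r$ by
$$\chi_i(B)=\min\{v_j(B)+c_j\mid i_j=i\}.$$
For $0\neq s\in R_m$ with $m>0$, put $B_s=\frac1m\dv(s)$, $\chi(s)=m\chi(B_s)\in\bZ^r$ and $\tilde s=t^{-\chi(s)}s$. The \emph{Rees algebra} of $\Sigma$ is $\mR=\bigoplus_m\mR_m$, where
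$$\mR_m=\{\sigma\in R_m[t_1^{\pm1},\dots,t_r^{\pm1}]\mid\nu_j(\sigma)\geq-mc_j\text{ for all }j\}.$$
Thus $\mR_0=\bC[t]:=\bC[t_1,\dots,t_r]$, and for $m>0$ the $\bC[t]$-module $\mR_m$ is generated by the elements $\tilde s$.

Suppose that $\mR$ is finitely generated. Then $\mX=\Proj\mR\to\bA^r$ carries the ample $\bQ$-line bundle $\mL=\mO(1)$, and it equals $X\times\bT$ over $\bT$. We write $\mX_0$ for the scheme-theoretic fiber over the origin and $\Delta_\mX$ for the closure of $\Delta\times\bT$. For $\nu\in\mV$ put
$$h(\nu)=\min\{\nu(\sigma)/m\mid m>0,\ 0\neq\sigma\in\mR_m\}.$$
The sheaf $\mO(m)$ is generated by $\mR_m$ for sufficiently divisible $m$. So on a common resolution $\mu:\mY\to X\times\bA^r$, $q:\mY\to\mX$ we have
\begin{equation}\label{eq: Z}
q^*\mL\sim_\bQ\mu^*L-Z,\qquad Z=\sum_Ph(\ord_P)P,
\end{equation}
and $Z$ is vertical.

\begin{lemma}\label{lem: components}
If $\mR$ is finitely generated, then $\mX$ is normal. For each vertical prime divisor $P\subset\mX$ there is a $j$ with $\ord_P=\nu_j$ and $h(\nu_j)=-c_j$. In particular $H$ is reduced on $\mX$.
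\end{lemma}

\begin{proof}
The formula $\hat\nu_j(\sum_m\sigma_m)=\min_m(\nu_j(\sigma_m)+mc_j)$ defines a discrete valuation on the normal domain $R[t^{\pm1}]$. The subring $\mR$ is cut out by the conditions $\hat\nu_j\geq0$, so it is normal. Any family of discrete valuation rings defining a Krull domain contains its localizations at height one primes \cite[Theorem 12.3]{Mat86}. The prime of $\mR$ corresponding to $P$ contains $\tau$, so its local ring is the valuation ring of some $\hat\nu_j$. As $\nu_j$ has value group $\bZ$, we get $\ord_P=\nu_j$. This prime misses some homogeneous $\sigma$ of positive degree. Then $\hat\nu_j(\sigma)=0$, so $h(\nu_j)=-c_j$. Finally, $\nu_j(\tau)=1$.
\end{proof}

We call $\Sigma$ \emph{minimal} if $\mR$ is finitely generated and every $j$ occurs in Lemma \ref{lem: components}. A simple datum with $\mR$ finitely generated is minimal, since $\dv(t_i)\neq0$ must be a prime divisor with valuation $\nu_i$. In that case the divisor $\dv(\tilde s)\sim_\bQ(\deg s)\mL$ on $\mX$ is the closure of $\dv(s)\times\bT$.

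For $r=1$ the family $\mX$ is a test configuration with reduced central fiber. Conversely, after rescaling so that $\mL$ is Cartier, every such test configuration comes from a minimal datum. Indeed, the components of $\mX_0$ have valuations $v_j^{e_1}$ with $v_j$ $\bZ$-divisorial \cite[Section 4]{BHJ17}. If $c_j$ are their coefficients in the vertical divisor $q^*\mL-\mu^*L$, then $H^0(\mX,m\mL)=\mR_m$ by normality.

\subsection{Results from birational geometry}

We use the following facts. All varieties are quasi-projective and all boundaries are rational.

\begin{theorem}\label{thm: known}
\begin{enumerate}
\item {\rm(\cite[Theorem 1.1]{HX13})} Let $(Y,\Theta)$ be a dlt pair, projective over a normal variety $U$. Let $U^0\subset U$ be an open set whose preimage meets every lc center. If $(Y,\Theta)$ has a good minimal model over $U^0$, then it has one over $U$. In particular, its log canonical algebra over $U$ is finitely generated.
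\item {\rm(\cite[Theorem 3.4]{Bir12})} Let $(Y,\Theta)$ be $\bQ$-factorial dlt and $Y\to U$ a projective birational morphism to a normal variety. If $K_Y+\Theta\sim_{\bQ,U}\Lambda$ with $\Lambda$ effective and exceptional, then some $(K_Y+\Theta)$-MMP over $U$ terminates and contracts $\Lambda$.
\item {\rm(\cite[Theorem 1.1]{HMX14})} Given $n$ and a finite set $I\subset[0,1]$, there is $a_0\in(0,1)$ with the following property. Let $(Y,\Theta+(1-a)D)$ be lc of dimension $n$, where $\Theta$ has coefficients in $I$, $D$ is effective and Cartier, and $a<a_0$. Then $(Y,\Theta+D)$ is lc.
\item {\rm(\cite{Amb03}, \cite[Theorem 9.1]{Fuj11})} An lc pair has finitely many lc centers. An intersection of lc centers is a union of lc centers, and every union of lc centers is seminormal.
\end{enumerate}
\end{theorem}

It follows from (4) that the scheme-theoretic intersection of two reduced unions $W,W'$ of lc centers is reduced. Indeed, a local function on $W$ which vanishes on the set $W\cap W'$ extends by zero to a regular function on the seminormal variety $W\cup W'$. So it lies in the ideal of $W'$.

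\subsection{Degenerations of lc type}

Let $\mX=\Proj\mR$ be as above. If $(\mX,\Omega)$ is lc and $k\gg0$, we may add to $\Omega$ a general member of $|k\mL-K_\mX-\Omega|_\bQ$. This does not change the lc places, so we can always arrange that
\begin{equation}\label{eq: k}
K_\mX+\Omega\sim_\bQ k\mL\quad\text{for some }k\geq0.
\end{equation}

\begin{lemma}\label{lem: anticanonical}
Suppose that $(\mX,\Delta_\mX+cH)$ is of lc type for some $c>0$. Then there is a small projective birational morphism $\mX'\to\mX$ with $\mX'$ normal and $-K_{\mX'}-\Delta_{\mX'}$ relatively ample. It is an isomorphism wherever $K_\mX+\Delta_\mX$ is $\bQ$-Cartier.

Let $W\geq0$ be a $\bQ$-Cartier $\bQ$-divisor on $\mX$ with pullback $W'$. Then $(\mX,\Delta_\mX+W)$ is of lc type if and only if $(\mX',\Delta_{\mX'}+W')$ is lc. In this case there is an lc pair $(\mX,\Omega)$, with $\Omega\geq\Delta_\mX+W$, having the same lc places as $(\mX',\Delta_{\mX'}+W')$.
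\end{lemma}

\begin{proof}
Choose $\Omega_1\geq\Delta_\mX$ with $(\mX,\Omega_1+cH)$ lc. Every lc center of $(\mX,\Omega_1)$ meets $X\times\bT$, where $K_\mX+\Delta_\mX$ is $\bQ$-Cartier. So for $n\gg0$ there is an effective $Q\sim_\bQ n\mL-K_\mX-\Delta_\mX$ containing none of these centers.

Let $f:(\mY,\Omega_\mY)\to(\mX,\Omega_1)$ be a $\bQ$-factorial dlt modification \cite[Theorem 3.1]{KK10}, and let $Q_\mY$ be the strict transform of $Q$. For small $\epsilon>0$, the pair $(\mY,\Omega_\mY+\epsilon Q_\mY)$ is dlt with the same lc centers as $(\mY,\Omega_\mY)$, and its log canonical divisor is $\sim_{\bQ,f}\epsilon Q_\mY$. No $f$-exceptional divisor has its center in $\Supp Q$. Hence $Q_\mY=f^*Q$ over $X\times\bT$, and $f_*\mO_\mY(mQ_\mY)=\mO_\mX(mQ)$ for divisible $m$. The first equality shows that the pair is its own good minimal model over $X\times\bT$. By Theorem \ref{thm: known}(1) and the second equality, $\bigoplus_m\mO_\mX(mQ)$ is finitely generated. Its Proj is the required $\mX'$, by \cite[Lemma 6.2]{KM98}.

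If $(\mX,\Omega)$ is lc and $\Omega\geq\Delta_\mX+W$, its crepant pullback to $\mX'$ is its strict transform. So $(\mX',\Delta_{\mX'}+W')$ is lc. For the converse, add to $\Delta_{\mX'}+W'$ a general member of the ample system $|n\mL-K_{\mX'}-\Delta_{\mX'}-W'|_\bQ$, $n\gg0$, and push forward to $\mX$.
\end{proof}

Applying Theorem \ref{thm: known}(3) on $\mX'$ gives the following.

\begin{corollary}\label{cor: gap}
There is $a_0\in(0,1)$, depending only on $d+r$ and the coefficients of $\Delta$, such that if $(\mX,\Delta_\mX+(1-a)H)$ is of lc type for some $a<a_0$, then so is $(\mX,\Delta_\mX+H)$.
\end{corollary}

\section{Dreamy property}

Fix a datum $\Sigma$ and rational numbers $k\geq0$ and $0\leq a<1$. Put $M=kL-K_X-\Delta$.

\begin{definition}
The datum $\Sigma$ satisfies $(\mathrm C_{k,a})$ if for every $B\in|L|_\bQ$ there is a sub-complement $\Gamma\geq-kB$ such that
$$A_{X,\Delta+\Gamma}(v_j)\leq a+k\big(v_j(B)+c_j-\chi_{i_j}(B)\big)\quad\text{for all }j\in J.$$
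\end{definition}

The term in parentheses is non-negative, and it vanishes for simple data. So the condition becomes weaker as $k$ grows. The goal of this section is the next theorem.

\begin{theorem}\label{thm: fg}
If $\Sigma$ satisfies $(\mathrm C_{k,a})$, then $\mR$ is finitely generated, and there is an lc pair $(\mX,\Omega)$ with $\Omega\geq\Delta_\mX+(1-a)H$ and $K_\mX+\Omega\sim_\bQ k\mL$.
\end{theorem}

We assume $(\mathrm C_{k,a})$ for the rest of the section. A finite set $S\subset R$ of nonzero homogeneous elements of positive degree is called \emph{free} if its elements have no common zero on $X$. For such a set put
$$h_S(\nu)=\min_{s\in S}\frac{\nu(\tilde s)}{\deg s}\qquad(\nu\in\mV).$$
Note that $h_S(\ord_P)=0$ for horizontal $P$.

\begin{lemma}\label{lem: pair}
Let $S$ be free. There are a projective resolution $\mu:\mY\to X\times\bA^r$, on which each $\nu_j$ is the valuation of a prime divisor $\mE_j$, and a $\bQ$-divisor $\Xi$ on $\mY$ such that:
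\begin{enumerate}
\item $\Supp\Xi\cup\Supp H$ is snc, and $K_\mY+\Xi\sim_\bQ k\mu^*L$;
\item $\coeff_P\Xi\leq1+kh_S(\ord_P)$ for every prime divisor $P\subset\mY$;
\item $\coeff_{\mE_j}\Xi\geq1-a-kc_j$ for every $j$;
\item $\mu_*\Xi\geq\Delta\times\bT$ over $\bT$.
\end{enumerate}
One may choose $\mY$ to dominate any given birational model which is projective over $\bA^r$.
\end{lemma}

\begin{proof}
For $s\in S$ let $\Gamma_s$ be a sub-complement given by $(\mathrm C_{k,a})$ for $B_s$. For sufficiently divisible $N$ we have $N(\Gamma_s+kB_s)=\dv(g_s)$ with $g_s\in H^0(X,NM)$, and $Nk\chi(B_s)\in\bZ^r$. Put $\hat g_s=t^{-Nk\chi(B_s)}g_s$. The pair $(X\times\bA^r,(\Delta+\Gamma_s)\times\bA^r+H)$ is sub-lc. Therefore, for all $\nu\in\mV$,
\begin{equation}\label{eq: upper}
\frac{\nu(\hat g_s)}N=\nu(\Gamma_s\times\bA^r)+k\frac{\nu(\tilde s)}{\deg s}\leq\fA(\nu)+k\frac{\nu(\tilde s)}{\deg s}.
\end{equation}
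Since $v_j(\Gamma_s)=A(v_j)-A_{X,\Delta+\Gamma_s}(v_j)$, the choice of $\Gamma_s$ gives
\begin{equation}\label{eq: lower}
\frac{\nu_j(\hat g_s)}N=v_j(\Gamma_s)+k\big(v_j(B_s)-\chi_{i_j}(B_s)\big)\geq\fA(\nu_j)-a-kc_j.
\end{equation}

Choose $\mY$ so that it contains the $\mE_j$ and the rational sections $\hat g_s$ generate an invertible sheaf $\mO_\mY(N(\mu^*M-F))$. Thus $\coeff_PF=\min_s\ord_P(\hat g_s)/N$. Write
$$K_\mY+\Delta_\mY=\mu^*(K_{X\times\bA^r}+\Delta\times\bA^r+H).$$
We may assume that the union of the supports of $\Delta_\mY$, $F$ and $H$ is snc. A general $\bC$-linear combination of the $\hat g_s$ has divisor $NF+G$. By Bertini's theorem, $G$ is smooth and transversal to this union. Put $\Xi=\Delta_\mY+F+\frac1NG$. Then (1) is clear, and (4) holds since $F\geq0$ over $\bT$. As $\coeff_P\Delta_\mY=1-\fA(\ord_P)$, properties (2) and (3) follow from \eqref{eq: upper} and \eqref{eq: lower}.
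\end{proof}

The next lemma is the step of the iteration. The point is that $\delta$ does not depend on $S$.

\begin{lemma}\label{lem: step}
Suppose that $k>0$, and put $\delta=\frac{1-a}{2k}$. For every free set $S$ there are $\ell>0$ and a finitely generated graded $\bC[t]$-subalgebra $\mA\subset\mR$ which contains every $\sigma\in\mR_m$ such that $\ell\mid m$ and
\begin{equation}\label{eq: step}
\nu(\sigma)\geq m\big(h_S(\nu)-\delta\nu(\tau)\big)\quad\text{for all }\nu\in\mV.
\end{equation}
\end{lemma}

\begin{proof}
Take $(\mY,\Xi)$ from Lemma \ref{lem: pair}. Put $b=1-a$ and $\theta_P=\coeff_P(\Xi-bH)$. Define a divisor $\Theta$ on $\mY$ by
$$\coeff_P\Theta=\begin{cases}\max\{\theta_P,0\}&\text{if $P$ is horizontal},\\ \min\{1-\frac b2,\ \theta_P+kc_j\}&\text{if }P=\mE_j,\\ 1-\frac b2&\text{if $P$ is any other vertical divisor}.\end{cases}$$
These coefficients lie in $[0,1]$, by Lemma \ref{lem: pair}(2),(3) and $\nu_j(\tau)=1$. So $(\mY,\Theta)$ is a log smooth dlt pair. The divisor $\lfloor\Theta\rfloor$ is horizontal and has normal crossings with $H$, so every lc center meets the preimage of $\bT$. As $H$ is principal,
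$$K_\mY+\Theta\sim_\bQ k\mu^*L+\Lambda,\qquad\text{where }\Lambda=\Theta-\Xi+bH.$$

Over $\bT$ the divisor $\Lambda$ is effective, and it is $\mu$-exceptional by Lemma \ref{lem: pair}(4). By Theorem \ref{thm: known}(2), an MMP over $X\times\bT$ ends with a model whose log canonical divisor is $\bQ$-linearly equivalent to the pullback of $kL$. This is a good minimal model over $\bT$. Theorem \ref{thm: known}(1) now shows that
$$\mA=\bigoplus_{m\in\ell\bN}H^0\Big(\mY,m\mu^*L+\frac mk\Lambda\Big)$$
is finitely generated over $\bC[t]$ for sufficiently divisible $\ell$.

The description of $\Lambda$ over $\bT$ also shows that $\mA_m$ consists of those $\sigma\in R_m[t^{\pm1}]$ with $k\ord_P(\sigma)\geq-m\coeff_P\Lambda$ for all vertical $P$. Explicitly, the conditions are
$$\nu_j(\sigma)\geq-mc_j\ \text{ for all }j,\qquad k\ord_P(\sigma)\geq m\big(\theta_P-1+\tfrac b2\big)\ \text{ for all vertical }P.$$
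The first ones say that $\sigma\in\mR_m$. For vertical $P$ we have $\ord_P(\tau)\geq1$, so Lemma \ref{lem: pair}(2) gives
$$\theta_P-1+\tfrac b2\leq kh_S(\ord_P)-b\ord_P(\tau)+\tfrac b2\leq k\big(h_S(\ord_P)-\delta\ord_P(\tau)\big).$$
Hence the second ones follow from \eqref{eq: step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: fg}]
\textbf{Step 1.} We prove finite generation. Here we may increase $k$, so assume $k>0$. Adding one integer to all the $c_j$ changes neither $(\mathrm C_{k,a})$ nor the isomorphism class of $\mR$, so we also assume $c_j\geq0$.

For $n\in\bN$, let $\mathcal P_n$ be the set of nonzero homogeneous $\sigma\in\mR$ of positive degree such that $\nu(\sigma)/\deg\sigma\geq-n\delta\nu(\tau)$ for all $\nu\in\mV$. We construct free sets $S_n$ with
\begin{equation}\label{eq: induction}
\nu(\sigma)/\deg\sigma\geq h_{S_n}(\nu)\quad\text{for all }\sigma\in\mathcal P_n\text{ and }\nu\in\mV.
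\end{equation}
Let $S_0$ be a basis of $R_1$. Since $\chi\geq0$ and $|L|$ is base point free, $h_{S_0}\leq0$. So \eqref{eq: induction} holds for $n=0$.

Given $S_n$, let $\mA$ be the algebra attached to it by Lemma \ref{lem: step}. Choose finitely many homogeneous generators of $\mA$ of positive degree. Write each of them as a $\bC[t]$-linear combination of elements $\tilde s$ of the same degree, and obtain $S_{n+1}$ by adding all these $s$ to $S_n$. Then $\nu(\sigma')\geq\deg\sigma'\cdot h_{S_{n+1}}(\nu)$ for all homogeneous $\sigma'\in\mA$.

Now let $\sigma\in\mathcal P_{n+1}$ have degree $m$. For sufficiently divisible $p$ we have $\tau^{pm\delta}\sigma^p\in\mathcal P_n$. By \eqref{eq: induction}, $\sigma^p$ satisfies \eqref{eq: step} for $S_n$, and so $\sigma^p\in\mA$. This proves \eqref{eq: induction} for $n+1$.

The valuations $v_j$ are bounded on $|L|_\bQ$. So for large $n$ we have $\chi_i(s)\leq n\delta\deg s$ for all $s$ and $i$. Then $\mathcal P_n$ contains every nonzero homogeneous element of $\mR$ of positive degree. By \eqref{eq: induction}, the algebra $\mA$ attached to $S_n$ is the $\ell$-th Veronese subring of $\mR$. Hence $\mR$ is finitely generated.

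\textbf{Step 2.} We return to the original $k$ and $c_j$. Choose a free set $S$ such that the $\tilde s$ generate $\mR$ over $\bC[t]$; then $h_S=h$. Take $(\mY,\Xi)$ from Lemma \ref{lem: pair} with a morphism $q:\mY\to\mX$, and let $Z$ be as in \eqref{eq: Z}. The divisor $\Xi-kZ$ has snc support and coefficients at most one, and
$$K_\mY+\Xi-kZ\sim_\bQ kq^*\mL.$$
So $\Omega=q_*(\Xi-kZ)$ satisfies $K_\mX+\Omega\sim_\bQ k\mL$ and $q^*(K_\mX+\Omega)=K_\mY+\Xi-kZ$. Over $\bT$ we have $\Omega\geq\Delta_\mX$. By Lemma \ref{lem: components}, a vertical divisor of $\mX$ is the image of some $\mE_j$ with $h(\nu_j)=-c_j$. Its coefficient in $\Omega$ is $\coeff_{\mE_j}\Xi+kc_j\geq1-a$. Thus $\Omega\geq\Delta_\mX+(1-a)H$, and $(\mX,\Omega)$ is lc.
\end{proof}

\section{Construction of sub-complements}\label{sec: complements}

We now go from a degeneration back to $X$. The boundary $\Omega$ need not be invariant under the torus. We will decompose its equation into weight components and take suitable products of them.

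\begin{lemma}\label{lem: selection}
Let $D_1,\dots,D_n$ be $\bQ$-linearly equivalent effective $\bQ$-Cartier $\bQ$-divisors on $X$, and let $B'$ be a $\bQ$-Cartier $\bQ$-divisor. Let $p_1,\dots,p_n\in\bQ^r$, and let $C\subset\bR^r$ be a rational polyhedral cone. For a valuation $w$ on $X$ put
$$\Phi(w)=\sup_{\xi\in C}\ \min_l\big(w(D_l)-\langle p_l,\xi\rangle\big).$$
Suppose that $\Phi(\ord_E)\leq A(E)+\ord_E(B')$ for every prime divisor $E$ over $X$. Then there is an effective $D\sim_\bQ D_1$ such that $(X,\Delta+D-B')$ is sub-lc and $w(D)\geq\Phi(w)$ for all $w$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the rational polytope of $\lambda\in\bR^n_{\geq0}$ such that $\sum\lambda_l=1$ and $\sum\lambda_lp_l$ lies in the dual cone of $C$. Put $D_\lambda=\sum\lambda_lD_l$. By linear programming duality,
$$\Phi(w)=\min_{\lambda\in\Pi}w(D_\lambda),$$
where the right side is $+\infty$ if $\Pi$ is empty. So the hypothesis implies $\Pi\neq\emptyset$.

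Choose $N$ such that the divisors $ND_\lambda$, for $\lambda$ a vertex of $\Pi$, are Cartier and linearly equivalent. The linear system they span has vanishing order $N\Phi(w)$ along every $w$. Let $ND$ be a general member of it; then $w(D)\geq\Phi(w)$. On a log resolution of this system, $\Delta$ and $B'$, the crepant pullback of $\Delta+D-B'$ has snc support. The mobile part has coefficient $\frac1N$, and any other prime divisor $E$ has coefficient $1-A(E)+\Phi(\ord_E)-\ord_E(B')\leq1$.
\end{proof}

For the rest of this section, $\Sigma$ is a minimal datum, $k\geq0$ and $0\leq a<1$ are rational, and $\Omega$ is a $\bQ$-divisor on $\mX$ such that
\begin{equation}\label{eq: setting}
\Omega\geq\Delta_\mX+(1-a)H,\quad K_\mX+\Omega\sim_\bQ k\mL,\quad(\mX,\Omega)\text{ is lc along }\mX_0.
\end{equation}
On a common resolution $\mY$, let $\Omega_\mY$ and $\Delta_\mY$ be the crepant pullbacks of $\Omega$ and of $\Delta\times\bA^r+H$. By \eqref{eq: Z} we have $\Omega_\mY-\Delta_\mY+kZ\sim_\bQ\mu^*M$, where $M=kL-K_X-\Delta$. So for some $N$,
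$$N(\Omega_\mY-\Delta_\mY+kZ)=\dv(g)$$
for a rational section $g$ of $N\mu^*M$. Over $\bT$ the left side is the pullback of $N(\Omega-\Delta_\mX)\geq0$. Hence $g=\sum_ug_ut^{-u}$ is a finite sum with $0\neq g_u\in H^0(X,NM)$. Comparing coefficients on $\mY$ and on higher models, we get
\begin{equation}\label{eq: discrepancy}
A_{\mX,\Omega}(\nu)=\fA(\nu)+kh(\nu)-\nu(g)/N\quad\text{for all }\nu\in\mV.
\end{equation}
Since $\Sigma$ is minimal, $A_{\mX,\Omega}(\nu_j)\leq a$ and $h(\nu_j)=-c_j$. Therefore
\begin{equation}\label{eq: g}
\nu_j(g)/N\geq A(v_j)-a-kc_j\quad\text{for all }j.
\end{equation}

\begin{proposition}\label{prop: complement}
Let $B\in|L|_\bQ$ and $p\in\bQ^r$, and let $C\subset\bR^r_{\geq0}$ be a rational polyhedral cone meeting $\bR^r_{>0}$. Suppose that
$$h(w^\xi)\leq w(B)-\langle p,\xi\rangle$$
for all $w=\ord_E$ and all $\xi\in C\cap\bQ^r_{>0}$. Then there is a sub-complement $\Gamma\geq-kB$ such that, for every valuation $w$ on $X$ and every $\xi\in C$,
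$$w(\Gamma)\geq w^\xi(g)/N-k\big(w(B)-\langle p,\xi\rangle\big).$$
\end{proposition}

\begin{proof}
Put $D_u=\frac1N\dv(g_u)\sim_\bQ M$ and $p_u=\frac uN-kp$. Then
$$\min_u\big(w(D_u)-\langle p_u,\xi\rangle\big)=w^\xi(g)/N+k\langle p,\xi\rangle.$$
Let $w=\ord_E$ and $\xi\in C\cap\bQ^r_{>0}$. The center of $w^\xi$ lies in $\mX_0$, so $A_{\mX,\Omega}(w^\xi)\geq0$. By \eqref{eq: discrepancy}, the displayed quantity is at most
$$A(w)+kh(w^\xi)+k\langle p,\xi\rangle\leq A(w)+kw(B).$$
Such $\xi$ are dense in $C$, so the bound $A(w)+kw(B)$ holds on all of $C$. Apply Lemma \ref{lem: selection} with $B'=kB$, and put $\Gamma=D-kB$.
\end{proof}

\begin{corollary}\label{cor: converse}
A minimal datum for which \eqref{eq: setting} holds satisfies $(\mathrm C_{k,a})$.
\end{corollary}

\begin{proof}
Given $B=B_s$, take $p=\chi(B)$ and $C=\bR^r_{\geq0}$. The hypothesis of Proposition \ref{prop: complement} holds because $\tilde s\in\mR$. Its conclusion for $w=v_j$ and $\xi=e_{i_j}$, together with \eqref{eq: g}, gives
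\[A_{X,\Delta+\Gamma}(v_j)=A(v_j)-v_j(\Gamma)\leq a+k\big(v_j(B)+c_j-\chi_{i_j}(B)\big).\qedhere\]
\end{proof}

\section{Correspondence}

Theorem \ref{thm: fg} and Corollary \ref{cor: converse} give the correspondence in its general form. The constants $k$ and $a$ are the same on both sides.

\begin{theorem}\label{thm: general}
Let $(X,\Delta;L)$ be a polarized lc pair, $\Sigma$ a datum of any rank, and $k\geq0$, $0\leq a<1$ rational numbers. Consider the following conditions.
\begin{enumerate}
\item $\Sigma$ satisfies $(\mathrm C_{k,a})$.
\item $\mR$ is finitely generated, and there is an lc pair $(\mX,\Omega)$ with $\Omega\geq\Delta_\mX+(1-a)H$ and $K_\mX+\Omega\sim_\bQ k\mL$.
\end{enumerate}
Then $(1)$ implies $(2)$, and the converse holds if $\Sigma$ is simple or minimal.
\end{theorem}

The central fiber of a weakly special test configuration is reduced. Taking $r=1$ and $a=0$, and using \eqref{eq: k}, we obtain a statement with no irreducibility assumption.

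\begin{corollary}\label{cor: reducible}
Up to rescaling the polarization, the weakly special test configurations of $(X,\Delta;L)$ are exactly the families $\Proj\mR$, where $\Sigma$ is a datum of rank one satisfying $(\mathrm C_{k,0})$ for some $k$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
A test configuration with integral central fiber comes from a datum consisting of $v=\ord_{\mX_0}|_{K(X)}$ and a constant $c$. Adding a multiple of $\mX_0$ to $\mL$ makes $c=0$. For this simple datum, $(\mathrm C_{k,0})$ is the condition of Definition \ref{def: L-complement}. So the bijection follows from Theorem \ref{thm: general}, Lemma \ref{lem: components} and \eqref{eq: k}. The second assertion is the case $k=0$ of Theorem \ref{thm: general}.

Suppose that $-K_X-\Delta\sim_\bQ\lambda L$ with $\lambda\geq0$. Then $K_\mX+\Delta_\mX+\lambda\mL$ is $\bQ$-linearly equivalent to a multiple of the prime divisor $\mX_0=\dv(t)$, hence to zero. So $(\mX,\Delta_\mX+\mX_0)$ is lc. Adding a general member of $|\lambda\mL|_\bQ$ gives the required $\Omega$.
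\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
The simple datum given by $v$ satisfies $(\mathrm C_{k,a})$ for some $k$ and some $a<1$. By Theorem \ref{thm: fg} its Rees algebra is finitely generated, which means that $v$ is $L$-dreamy, and Lemma \ref{lem: anticanonical} applies. Let $a\in[0,1)$ be rational. By Theorem \ref{thm: general} and \eqref{eq: k}, $(\mathrm C_{k,a})$ holds for some $k$ if and only if $(\mX,\Delta_\mX+(1-a)\mX_0)$ is of lc type. By Lemma \ref{lem: anticanonical}, this is equivalent to $1-a\leq\lct(\mX',\Delta_{\mX'};\mX'_0)$. This threshold is a rational number in $(0,1]$, and the theorem follows.
\end{proof}

We end this section with examples showing that the hypotheses are needed. In all of them $\Delta=0$.

\begin{example}\label{ex: quadric}
Let $X=\bP^1\times\bP^1$, and let $E$ be a smooth irreducible curve of bidegree $(n,1)$.

First take $n\geq3$ and $L=\mO(n+1,1)$. As $-K_X-E$ is not pseudo-effective, $E$ is not an lc place of any complement. It is, however, an lc place of $L$-complements with $k=n-2$. To see this, write $B\in|L|_\bQ$ as $xE+B'$ with $E\not\subset\Supp B'$, so that $0\leq x\leq1$. The class $-K_X-E+kB'$ has bidegree
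$$\big(2-n+k(n+1-nx),\ 1+k(1-x)\big),$$
so it is semiample. If $D'$ is a general member, then $\Gamma=E+D'-kB'$ is as required. The corresponding test configuration is the smooth degeneration of $X$ to the Hirzebruch surface $\mathbb F_{2n}$.

Next take $n=2$ and $L=\mO(2,1)$. Now $E$ is an lc place of a complement, and $\mX_0$ is the cone over a rational normal quartic. Since $K_{\mX_0}^2=9\neq K_X^2$, the divisor $K_\mX$ is not $\bQ$-Cartier.
\end{example}

\begin{example}\label{ex: elliptic}
Let $X$ be an elliptic curve, $v=\ord_P$ for a point $P$, and $L$ a divisor of degree one with $L-P$ not torsion. The supremum of $v$ on $|L|_\bQ$ is $1$, and it is not attained. So $v$ is not $L$-dreamy. But $\Gamma=0$ shows that $a_L(v)\leq1$. Hence Theorem \ref{thm: main2} fails at $a_L(v)=1$.

Moreover, any $B\in|L|_\bQ$ equals $xP+B'$ with $x<1$ and $P\notin\Supp B'$. Put $k=2/(1-x)$, and let $D'\in|kB'-P|_\bQ$ be general. Then $P+D'-kB'\geq-kB$ is a sub-complement having $v$ as an lc place. So $k$ cannot be allowed to depend on $B$.
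\end{example}

\begin{example}
Normality of $X$ cannot simply be dropped. Let $X$ be a nodal plane cubic, $L=\mO_X(1)$, and $v$ the order of vanishing along one branch of the node. Then $K_X\sim0$ and $v$ is an lc place of $X$. The values of $v$ on $H^0(X,mL)$ are $0,\dots,3m-1$, so $v$ is not $L$-dreamy.
\end{example}

\section{Valuations of higher rank}\label{sec: higher}

Let $v$ be a quasi-monomial valuation of rational rank $r\geq1$. By \cite[Section 3]{JM12}, there are a resolution $Y\to X$, a point $\eta\in Y$ and a regular system of parameters $y_1,\dots,y_r$ at $\eta$ such that $v$ is monomial, with a weight $\alpha\in\bR^r_{>0}$ whose coordinates are linearly independent over $\bQ$. Write $v_\beta$ for the monomial valuation of weight $\beta$.

For an effective $\bQ$-Cartier $\bQ$-divisor $D$, the function $\beta\mapsto v_\beta(D)$ is a minimum of finitely many linear forms with non-negative rational coefficients. So it is monotone, concave, and linear near $\alpha$. It follows that $\beta\mapsto A(v_\beta)$ is linear on an open convex cone around $\alpha$.

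A \emph{frame} is a basis $\beta_1,\dots,\beta_r\in\bZ^r_{>0}$ of $\bQ^r$, contained in this cone, such that $\alpha=\sum\zeta_i\beta_i$ with all $\zeta_i>0$. We say that there are \emph{arbitrarily small} frames with some property if every open cone around $\alpha$ contains one. A frame gives the simple datum $v_i=v_{\beta_i}$, with Rees algebra $\mR$. By concavity, $v(s)\geq\langle\chi(s),\zeta\rangle$. So there is a ring homomorphism
$$\pi:\bar\mR:=\mR/(t_1,\dots,t_r)\mR\longrightarrow\gr_vR$$
which sends $t^{-u}s$ to the class of $s$ in degree $\langle u,\zeta\rangle$. The $\zeta_i$ are linearly independent over $\bQ$. Hence $\ker\pi$ is spanned by the elements $t^{-u}f\in\mR$ with $v(f)>\langle u,\zeta\rangle$.

\begin{definition}\label{def: Rtc}
The valuation $v$ \emph{induces a weakly special $\bR$-test configuration} if there are arbitrarily small frames such that
\begin{enumerate}
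\item[(i)] $\mR$ is finitely generated, and $(\mX,\Omega)$ is lc for some $\Omega\geq\Delta_\mX+H$;
\item[(ii)] $\pi$ is bijective in all sufficiently divisible degrees $m$.
\end{enumerate}
It \emph{induces a special $\bR$-test configuration} if in addition $\Omega$ can be chosen so that $\mX_0$ is a minimal lc center of $(\mX,\Omega)$.
\end{definition}

Conditions (i) and (ii) imply that the domain $\gr_vR$ is finitely generated and that $\mX_0=\Proj\gr_vR$. When $L=-K_X-\Delta$, adjunction turns the conditions on $\Omega$ into the usual ones: the central fiber is slc, respectively klt.

\begin{lemma}\label{lem: approximation}
If $v$ is an lc place of $L$-complements, there are arbitrarily small frames satisfying {\rm(i)}.
\end{lemma}

\begin{proof}
Let $k$ be as in Definition \ref{def: L-complement}, and let $0<\epsilon<1$. Suppose that $\beta$ lies in the cone where $A$ is linear, and that
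\begin{equation}\label{eq: close}
(q-\epsilon)\alpha\leq\beta\leq(q+\epsilon)\alpha
\end{equation}
coordinatewise for some real $q\geq1$. By monotonicity, $|v_\beta(D)-qv(D)|\leq\epsilon v(D)$ for every effective $\bQ$-Cartier $D$. Given $B$, let $\Gamma=D-kB$ with $D\geq0$ be a sub-complement having $v$ as an lc place. Both $v(B)$ and $v(D)=A(v)+kv(B)$ are bounded independently of $B$. Thus
$$A_{X,\Delta+\Gamma}(v_\beta)=A_{X,\Delta+\Gamma}(v_\beta)-qA_{X,\Delta+\Gamma}(v)\leq\kappa\epsilon,$$
with $\kappa$ independent of $B$, $\beta$, $q$ and $\epsilon$. Choose $\epsilon$ with $\kappa\epsilon<a_0$. By Theorem \ref{thm: fg} and Corollary \ref{cor: gap}, any frame whose members satisfy \eqref{eq: close} satisfies (i).

It remains to find such frames; the case $r=1$ is clear. For $r\geq2$, Kronecker's theorem says that $\{q\alpha\mid q\geq q_0\}$ is dense in $\bR^r/\bZ^r$ for every $q_0$. So there are integral vectors $\beta_i=q_i\alpha+\rho_i$, with $q_i$ arbitrarily large, such that $\rho_1,\dots,\rho_r$ are the vertices of an arbitrarily small simplex in $\alpha^\perp$ having $0$ in its interior. These vectors form a frame as required.
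\end{proof}

\begin{lemma}\label{lem: fg frames}
If $\gr_vR$ is finitely generated, then $\pi$ is bijective for all frames in some open cone around $\alpha$.
\end{lemma}

\begin{proof}
Choose finitely many homogeneous elements of $R$ whose initial forms generate $\gr_vR$. Expand them in $\kappa(\eta)[[y]]$, using a local generator of $L$. For all $\beta$ in an open cone $U$ around $\alpha$, each of them has a unique term of least $\beta$-weight, and this term does not depend on $\beta$. The same is then true for all their products.

Choose products $f_1,\dots,f_n\in R_m$ whose initial forms are a basis of $\gr_vR_m$. They form a basis of $R_m$, and their lowest terms are linearly independent over $\bC$. Hence $v_\beta(\sum x_lf_l)=\min_{x_l\neq0}v_\beta(f_l)$ for $\beta\in U$. For a frame in $U$, the $\tilde f_l$ are therefore a $\bC[t]$-basis of $\mR_m$, and $\pi(\tilde f_l)$ is the initial form of $f_l$.
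\end{proof}

Without finite generation, $\pi$ is still injective after inverting one element, which can be chosen independently of the frame.

\begin{lemma}\label{lem: torsion}
There is a nonzero homogeneous $s\in R$ of positive degree such that, for every frame, each element of $\ker\pi$ is killed by a power of $\tilde s$. The same then holds for every nonzero homogeneous multiple of $s$.
\end{lemma}

\begin{proof}
Choose an affine neighborhood $\Spec O$ of $\eta$ in $Y$ with the following properties: the pullback of $L$ has a generator $z$, the map $y:\Spec O\to\bA^r$ is smooth, and every intersection of the divisors $(y_i=0)$ is irreducible. Then $R\subset O[z]$. The algebra $O[z]$ is generated by finitely many quotients of homogeneous elements of $R$. Let $s$ be a common denominator, so that $O[z]\subset R[1/s]$.

Let $t^{-u}f\in\mR_m$ with $f\neq0$ and $v(f)>\langle u,\zeta\rangle$. Let $I\subset O$ be generated by the monomials $y^\gamma$ occurring in the expansion of $f/z^m$ at $\eta$. Then $f/z^m\in I\mO_{Y,\eta}$, by faithful flatness of the completion. Since $y$ is smooth, the associated primes of $O/I$ correspond to intersections of the divisors $(y_i=0)$, and all of these pass through $\eta$. Hence $f/z^m\in I$. We may therefore write $f=\sum_\gamma b_\gamma y^\gamma z^m$, a finite sum with $b_\gamma\in O$ over exponents occurring in the expansion.

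Each such $\gamma$ satisfies $\langle\beta_i,\gamma\rangle\geq v_i(f)\geq u_i$ for all $i$. Since $\langle\alpha,\gamma\rangle\geq v(f)>\langle u,\zeta\rangle$, we have $\langle\beta_i,\gamma\rangle>u_i$ for some $i$. For $n\gg0$ the element $f_\gamma=s^nb_\gamma y^\gamma z^m$ lies in $R$, and then $t^{-n\chi(s)-u}f_\gamma\in t_i\mR$. Summing over $\gamma$ gives $\tilde s^nt^{-u}f\in(t_1,\dots,t_r)\mR$.
\end{proof}

\begin{lemma}\label{lem: real converse}
Suppose that a frame has finitely generated $\mR$ and satisfies {\rm(ii)}, and that some $\Omega$ satisfies \eqref{eq: setting} with $a=0$. Then $v$ is an lc place of $L$-complements.
\end{lemma}

\begin{proof}
Write $B\in|L|_\bQ$ as $B_s$, with $m=\deg s$ sufficiently divisible. Choose $f_1,\dots,f_n\in R_m$ such that the $\tilde f_l$ give a basis of $\bar\mR_m$. By (ii), $v(f_l)=\langle\chi(f_l),\zeta\rangle$, and the initial forms of the $f_l$ are a basis of $\gr_vR_m$. So we can write $s=\sum_{l\in I}x_lf_l$ with $x_l\in\bC^*$, and $v(s)=\min_{l\in I}v(f_l)$. Let this minimum be attained at $l_0$, and put
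$$p=\frac{\chi(f_{l_0})}m,\qquad C=\{\xi\in\bR^r_{\geq0}\mid\langle\chi(f_l),\xi\rangle\geq m\langle p,\xi\rangle\text{ for all }l\in I\}.$$
Then $\zeta\in C$ and $v(B)=\langle p,\zeta\rangle$. For $w=\ord_E$ and $\xi\in C\cap\bQ^r_{>0}$ we have
$$mh(w^\xi)\leq\min_{l\in I}\big(w(f_l)-\langle\chi(f_l),\xi\rangle\big)\leq w(s)-m\langle p,\xi\rangle.$$
Proposition \ref{prop: complement} therefore gives a sub-complement $\Gamma\geq-kB$ with $v(\Gamma)\geq v^\zeta(g)/N$. By concavity, \eqref{eq: g} and the linearity of $A$,
$$\frac{v^\zeta(g)}N\geq\sum_i\zeta_i\frac{\nu_i(g)}N\geq\sum_i\zeta_iA(v_i)=A(v).$$
Thus $A_{X,\Delta+\Gamma}(v)\leq0$. Equality holds because the pair is sub-lc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main3}]
In (1), the ``if'' part follows from Lemmas \ref{lem: approximation} and \ref{lem: fg frames}. The ``only if'' part follows from Lemma \ref{lem: real converse} and \eqref{eq: k}. We prove (2) in three steps. For $G=B_s$ we write $\mG=\dv(\tilde s)/\deg s\sim_\bQ\mL$, which is the closure of $G\times\bT$ in $\mX$.

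\textbf{Step 1.} Suppose that $v$ induces a special $\bR$-test configuration, and let $G=B_s$. Take a frame and a divisor $\Omega$ as in Definition \ref{def: Rtc}. We may assume that \eqref{eq: k} holds and that the frame lies in a convex cone on which $\beta\mapsto v_\beta(s)$ is linear. Then $\pi(\tilde s)\neq0$, so $\mG$ does not contain $\mX_0$. By Theorem \ref{thm: known}(4), any lc center meeting the minimal lc center $\mX_0$ contains it. Hence $(\mX,\Omega+\epsilon\mG)$ is lc along $\mX_0$ for small rational $\epsilon>0$, and $(X,\Delta+\epsilon G)$ is klt. Now apply Lemma \ref{lem: real converse} to $(X,\Delta+\epsilon G)$.

\textbf{Step 2.} Conversely, assume the condition in (2). Take $s$ as in Lemma \ref{lem: torsion} and put $G=B_s$. By Lemma \ref{lem: approximation} for $(X,\Delta+\epsilon G)$, there are arbitrarily small frames such that $\mR$ is finitely generated and $(\mX,\Omega+\epsilon\mG)$ is lc for some $\Omega\geq\Delta_\mX+H$. Then $(\mX,\Omega)$ is lc, and none of its lc centers lies in $\Supp\mG$.

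The prime divisors $\dv(t_i)$ are lc centers. By Theorem \ref{thm: known}(4) and the observation after it, their scheme-theoretic intersection $\mX_0=\Proj\bar\mR$ is reduced and is a union of lc centers. So $\tilde s$ vanishes on no component of the reduced scheme $\mX_0$. By Lemma \ref{lem: torsion}, the ideal sheaf defined by $\ker\pi$ is zero. Thus $\pi$ is injective in sufficiently divisible degrees. It is also surjective in those degrees, because
$$\dim_\bC\bar\mR_m\geq\operatorname{rank}_{\bC[t]}\mR_m=\dim_\bC R_m=\dim_\bC\gr_vR_m.$$
So (i) and (ii) hold. In particular $\gr_vR$ is finitely generated.

\textbf{Step 3.} The singular locus of the $d$-dimensional variety $\Proj\gr_vR$ is torus invariant, so some nonzero initial form vanishes on it. Replacing $s$ by a multiple, we may assume that the initial form of $s$ vanishes on this locus and that $\Supp\Delta\subset\Supp G$. Repeat Step 2 with this $s$. As $\mG$ does not contain $\mX_0$, the element $\pi(\tilde s)$ is nonzero, so it is the initial form of $s$.

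Let $x\in\mX_0\setminus\Supp\mG$. The fiber $\mX_0$ is smooth of dimension $d$ at $x$, and $\dim\mX=d+r$. So near $x$ the variety $\mX$ is smooth and $H$ is snc with smallest stratum $\mX_0$. Also $\Delta_\mX=0$ near $x$.

Let $\mX'$ be as in Lemma \ref{lem: anticanonical}, and choose $\Omega\geq\Delta_\mX+H$ with the same lc places as $(\mX',\Delta_{\mX'}+H)$. By that lemma, the latter pair stays lc after adding the pullback of $\epsilon\mG$. So any lc center of $(\mX,\Omega)$ contained in $\mX_0$ passes through a point $x$ as above. Since $\mX'\to\mX$ is an isomorphism near $x$, this center equals $\mX_0$. Hence $\mX_0$ is a minimal lc center, and $v$ induces a special $\bR$-test configuration.
\end{proof}

\begin{thebibliography}{HMQWZ26}

\bibitem[ABB+23]{ABB23} K.~Ascher, D.~Bejleri, H.~Blum, K.~DeVleming, G.~Inchiostro, Y.~Liu, and X.~Wang, \emph{Moduli of boundary polarized Calabi--Yau pairs}, arXiv:2307.06522.

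\bibitem[Amb03]{Amb03} F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem[BHJ17]{BHJ17} S.~Boucksom, T.~Hisamoto, and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem[Bir12]{Bir12} C.~Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012).

\bibitem[BL26]{BL26} H.~Blum and Y.~Liu, \emph{Valuative independence for Calabi--Yau varieties}, arXiv:2604.27890.

\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu, and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem[Che25]{Che25} Z.~Chen, \emph{Finite generation of higher rank quasi-monomial valuations via the extended Rees algebra}, arXiv:2510.10737.

\bibitem[CZ22]{CZ22} G.~Chen and C.~Zhou, \emph{Weakly special test configurations of log canonical Fano varieties}, Algebra Number Theory \textbf{16} (2022).

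\bibitem[DL23]{DL23} R.~Dervan and E.~Legendre, \emph{Valuative stability of polarised varieties}, Math. Ann. \textbf{385} (2023).

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem[HMQWZ26]{HMQWZ26} J.~Han, M.~Miao, L.~Qi, L.~Wang, and T.~Zhang, \emph{Stable degenerations of log Fano fibration germs}, arXiv:2603.09269.

\bibitem[HMX14]{HMX14} C.~D. Hacon, J.~McKernan, and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014).

\bibitem[HX13]{HX13} C.~D. Hacon and C.~Xu, \emph{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013).

\bibitem[JM12]{JM12} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012).

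\bibitem[KK10]{KK10} J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LX18]{LX18} C.~Li and C.~Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. \textbf{1} (2018).

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu, and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Xu21]{Xu21} C.~Xu, \emph{Toward finite generation of higher rational rank valuations}, Sb. Math. \textbf{212} (2021).

\bibitem[XZ20]{XZ20} C.~Xu and Z.~Zhuang, \emph{On positivity of the CM line bundle on K-moduli spaces}, Ann. of Math. \textbf{192} (2020).

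\bibitem[XZ25]{XZ25} C.~Xu and Z.~Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. \textbf{38} (2025).

\end{thebibliography}
\end{document}
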